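\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bB}{\bar{\mathsf B}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sy}{\mathsf y}
\newcommand{\ga}{g_{\rm ac}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
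\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[Large-data fluid limit of a quantum Fokker--Planck equation]{Large-data incompressible Navier--Stokes--Fourier limit with sharp rates for a nonlinear quantum Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Choi, Hwang and Hyun obtained the incompressible Navier--Stokes--Fourier system from a self-consistent quantum Fokker--Planck equation for small data in $H^4_{x,p}$, along a subsequence and without a rate. We prove the limit for ill-prepared data of any size, around every Fermi--Dirac equilibrium and every noncritical Bose--Einstein equilibrium. The convergence is strong, holds up to the lifespan of the fluid solution, and is uniform in time when that solution is global. The fluid data need only lie in the critical space $\dot H^{1/2}$, and no regularity in velocity is assumed. For data bounded in $H^s_xL^2_p$ with $s>3/2$, the solenoidal velocity and the thermal mode converge in $H^{s-1}$ at rate $\e$, even in the presence of acoustic waves of order one. The error in the full expansion is $O(\e^{1/2})$. Both exponents are sharp, and the estimates are uniform as the quantum parameter tends to zero.
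\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the Knudsen and Mach numbers of a gas are small and comparable, its fluctuations are expected to obey the incompressible Navier--Stokes--Fourier equations \cite{BGL91}. The formal derivation places no restriction on the size of the rescaled fluctuation. A rigorous version should therefore hold as long as the fluid solution is regular, and should say how accurate the approximation is.

We study this question for the model of Choi, Hwang and Hyun \cite{CHH0}, whose collision operator is
\[
Q(f)=\rho\,\nabla_p\cdot\{\Theta\nabla_pf+(p-u)F(f)\},\qquad F(f)=f(1+\hbar\kappa f).
\]
Here $f=f(t,x,p)$ with $x,p\in\R^3$, the quantum parameter $\hbar$ is positive, $\kappa=1$ for bosons, $\kappa=-1$ for fermions, and
\begin{equation}\label{fields}
\rho=\int f\dd p,\qquad u=\frac{\int pF(f)\dd p}{\int F(f)\dd p},\qquad \Theta=\frac1{3\rho}\int(|p|^2-u\cdot p)F(f)\dd p .
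\end{equation}
The same authors proved the incompressible limit in \cite[Theorem 1.1]{CHH}. They assume that the fluctuation is small in $H^s(\R^3\times\R^3)$ with $s\ge4$, and they exclude degenerate Fermi gases. Their convergence is obtained by compactness, and its strong part is local in space and time. We remove these restrictions and determine the rate of convergence.

\subsection{Main results}

In the diffusive scaling the equation reads
\begin{equation}\label{scaled}
\e\pa_tf^\e+p\cdot\nabla_xf^\e=\frac1\e Q(f^\e),\qquad f^\e=\cF+\e\sqrt\mu\,g^\e,\qquad g^\e(0)=g_0,
\end{equation}
where $\cF=(e^{|p|^2/2+\theta_*}-\hbar\kappa)^{-1}$ and $\mu=F(\cF)$. We allow every $\theta_*\in\R$ such that
\begin{equation}\label{range}
\kappa\hbar e^{-\theta_*}<1 .
\end{equation}
For fermions this is no restriction. For bosons it is necessary, since otherwise $\mu$ is not integrable. As in \cite{CHH}, put
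\[
m_0=\int\mu,\quad m_2=\frac13\int|p|^2\mu=\int\cF,\quad \phi=\frac{3m_2}{m_0},\quad \psi=\frac1{3m_2}\int|p|^4\mu,\quad\alpha=\frac\phi3,\quad\beta=\frac\psi\phi-1>0 .
\]
Let $\la\cdot,\cdot\ra$ and $|\cdot|$ be the inner product and norm of $L^2_p$. The orthogonal projection onto $\cN={\rm span}\{1,p_1,p_2,p_3,|p|^2\}\sqrt\mu$ is
\[
Pg=\Big\{\frac\varrho{m_0}+\frac{\fu\cdot p}{m_2}+\frac\vartheta{m_0\beta}\Big(\frac{|p|^2}\phi-1\Big)\Big\}\sqrt\mu,\qquad
(\varrho,\fu,\vartheta)=\Big\la g,\Big(1,p,\frac{|p|^2}\phi-1\Big)\sqrt\mu\Big\ra .
\]
We use $(\fu,q,r)$ as coordinates on $\cN$, where
\[
q=\frac{\vartheta-\beta\varrho}{1+\beta},\qquad r=\varrho+\vartheta .
\]
The \emph{slow part} $\Pi g$ has coordinates $(\mP\fu,q,0)$, with $\mP$ the Leray projection. The \emph{acoustic part} is $(P-\Pi)g$.

Let $Lg=\mu^{-1/2}Q'(\cF)(\sqrt\mu g)$. This operator is invertible on $\cN^\perp$ by Lemma \ref{lem:coer}. The functions $A=(p\otimes p-\frac{|p|^2}3\mathbb I)\sqrt\mu$ and $B=\frac12p(|p|^2-\psi)\sqrt\mu$ lie in $\cN^\perp$, and we define the positive constants
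\[
\nu_\hbar=-\frac{\la L^{-1}A,A\ra}{10m_2},\qquad \kappa_\hbar=-\frac{4\la L^{-1}B,B\ra}{3m_0\beta\phi\psi},\qquad\gamma=\frac23\nu_\hbar+\frac\beta2\kappa_\hbar .
\]
A \emph{fluid solution} is an $\cN$-valued function $\bar g\in C_t\dot H^{1/2}\cap L^2_{t,\rm loc}\dot H^{3/2}$ with coordinates $(\fu,q,0)$ such that
\begin{equation}\label{NSF}
\pa_t\fu+\frac1{m_2}\mP(\fu\cdot\nabla\fu)=\nu_\hbar\Delta\fu,\qquad\nabla\cdot\fu=0,\qquad\pa_tq+\frac1{m_2}\fu\cdot\nabla q=\kappa_\hbar\Delta q .
\end{equation}
Here and below $\nabla$ and $\Delta$ act in $x$. Since $r=0$, we have $q=\vartheta=-\varrho$. The \emph{acoustic profile} $\ga$ has coordinates $(v,0,r)$ and is defined by
\[
\pa_tr+\frac{1+\beta}\e\nabla\cdot v=\gamma\Delta r,\qquad\pa_tv+\frac\alpha\e\nabla r=\gamma\Delta v,\qquad\ga(0)=(P-\Pi)g_0 .
\]

Let $V$ be the space with norm $|g|_D^2=|g|^2+|\nabla_pg|^2+|pg|^2$. The spaces $L^2$, $H^a$ and $\dot H^a$ consist of $L^2_p$-valued functions of $x$, so they involve \emph{no velocity derivatives}. A subscript $D$ indicates $V$-valued functions. Time norms are taken over $(0,T)$, and
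\[
\|h\|_{\dot X^a}=\|h\|_{L^\infty\dot H^a}+\|\nabla h\|_{L^2\dot H^a},\qquad\|h\|_{X^a}=\|h\|_{L^\infty H^a}+\|\nabla h\|_{L^2H^a}.
\]
We call $g$ \emph{$\Lambda$-admissible} if $f=\cF+\e\sqrt\mu g$ satisfies $0\le f\le\Lambda$, and also $f\le1/\hbar$ when $\kappa=-1$. A \emph{strong solution} of \eqref{scaled} is a distributional solution
\[
g^\e\in C([0,T);\dot H^{1/2}\cap\dot H^s)\cap L^2_{\rm loc}([0,T);\dot H^{1/2}_D\cap\dot H^s_D)
\]
for which $f^\e$ is bounded and the denominators in \eqref{fields} stay away from zero.

\begin{theorem}\label{thm:main}
Assume \eqref{range}, and let $s>3/2$ and $\Lambda,K_0>0$. There are $\delta_*,c,C>0$ with the following property. Let $0<\e\le1$ and $0<T\le\infty$, and let $g_0\in\dot H^{1/2}\cap\dot H^s$ be $\Lambda$-admissible. Suppose that the fluid solution $\bar g$ with $\bar g(0)=\Pi g_0$ exists on $[0,T)$ and that
\begin{equation}\label{hyp}
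\|g_0\|_{\dot H^{1/2}}+\|\bar g\|_{L^4\dot H^1}\le K_0,\qquad \delta:=\e^{1/2}\|g_0\|_{\dot H^1}+\e^{s-1/2}\|g_0\|_{\dot H^s}\le\delta_* .
\end{equation}
Then \eqref{scaled} has a unique strong solution on $[0,T)$. It is $C$-admissible at all times, and
\begin{gather}
\|g^\e\|_{L^\infty\dot H^a}+\e^{-1}\|(I-P)g^\e\|_{L^2\dot H^a_D}\le C\|g_0\|_{\dot H^a}\qquad\text{for }a\in\{0\}\cup[\tfrac12,s],\label{main1}\\
\|Pg^\e-\bar g-\ga\|_{\dot X^{1/2}}+\|g^\e-\bar g\|_{L^4_tL^6_xL^2_p}\le C\delta^{1/3},\label{main2}\\
\|(I-P)g^\e(t)\|_{\dot H^{1/2}}\le e^{-ct/\e^2}\|(I-P)g_0\|_{\dot H^{1/2}}+C\delta .\label{main3}
\end{gather}
The constants are locally uniform in $(\hbar\kappa,\theta_*)$ on the set \eqref{range}, including at $\hbar=0$.
\end{theorem}

The constant $K_0$ is arbitrary, and for a fixed datum the condition $\delta\le\delta_*$ only asks that $\e$ be small.

\begin{corollary}\label{cor:limit}
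Assume \eqref{range} and let $s>3/2$. Let $g_0^\e$ be $\Lambda$-admissible and bounded in $\dot H^{1/2}$, with $\e^{s-1/2}\|g^\e_0\|_{\dot H^s}\to0$ and $\Pi g_0^\e\to\bar g_0$ in $\dot H^{1/2}$. Let $\bar g$ be the fluid solution with datum $\bar g_0$ and lifespan $T_*$. Take $T<T_*$, or $T=\infty$ if $T_*=\infty$. Then $g^\e$ exists on $[0,T)$ for small $\e$, and
\[
\Pi g^\e\to\bar g\quad\text{in }\dot X^{1/2},\qquad g^\e\to\bar g\quad\text{in }L^4_tL^6_xL^2_p .
\]
Every $\bar g_0=\Pi\bar g_0\in\dot H^{1/2}$ arises from such a family.
\end{corollary}

\begin{theorem}\label{thm:rate}
In Theorem \ref{thm:main}, assume also that $\|g_0\|_{H^s}\le K_0$. Then
\begin{gather}
\|\Pi g^\e-\bar g\|_{X^{s-1}}\le C\e,\label{rate1}\\
\|Pg^\e-\bar g-\ga\|_{X^{s-1}}\le C\e+C\e^{1/2}\|(P-\Pi)g_0\|_{H^s},\label{rate2}\\
\|(I-P)g^\e(t)\|_{H^{s-1}}\le Ce^{-ct/\e^2}\|(I-P)g_0\|_{H^{s-1}}+C\e ,\label{rate3}
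\end{gather}
with the same uniformity of the constants. The exponents in \eqref{rate1} and \eqref{rate2} are sharp in the following sense, where $\Lambda>\sup\cF$ and $\e\to0$.
\begin{enumerate}
\item[(a)] For every $\bar g_0=\Pi\bar g_0\in H^s$ there is a fixed $g_0\in H^s$, admissible for small $\e$, with $Pg_0=\bar g_0$ and $\liminf\e^{-1}\|\Pi g^\e(t)-\bar g(t)\|_{L^2}>0$ for all small $t>0$.
\item[(b)] There are admissible data $g_0^\e$, bounded in every $H^k$, with $\Pi g_0^\e=0$ and $\liminf\e^{-1/2}\|Pg^\e(t)-\ga(t)\|_{L^2}>0$ for all small $t>0$.
\end{enumerate}
\end{theorem}

The uniformity in $\hbar$ lets us justify the semiclassical behavior predicted in \cite[Remark 1.1]{CHH}.

\begin{corollary}\label{cor:semi}
Fix $\theta_*$ and let $M=\int e^{-|p|^2/2-\theta_*}\dd p$. Then $(m_2,\nu_\hbar,\kappa_\hbar)\to(M,\frac1{2M},\frac1{3M})$ as $\hbar\to0$. If $\hbar=\hbar(\e)\to0$ at any speed, the existence statement and the convergence in $\dot X^{1/2}$ in Corollary \ref{cor:limit} remain true, with slow parts compared through their coordinates and with these limiting coefficients in \eqref{NSF}.
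\end{corollary}

\begin{remark}
The data of \cite{CHH} satisfy our hypotheses with $T=\infty$ for small $\e$, because $H^4(\R^6)\subset L^\infty$. For them, \eqref{rate1} and Lemma \ref{lem:par} upgrade the convergence of $(\mP\fu^\e,q^\e)$ from $C([0,T];H^{s-1-\zeta}_{\rm loc})$, $\zeta>0$, to $L^\infty(0,\infty;H^{s-1})$. We neither use nor reprove the bounds on velocity derivatives in \cite{CHH}.

If $T_*<\infty$, then $\|\bar g\|_{L^4(0,T_*;\dot H^1)}=\infty$, so this norm of $g^\e$ cannot stay bounded as $\e\to0$. We do not treat convergence to Leray solutions beyond $T_*$, which would require global weak solutions of \eqref{scaled}. Nor do we treat $s\le3/2$.
\end{remark}

\subsection{Related results}

For the Boltzmann equation, the limit was proved for small strong solutions in \cite{BU91} and for renormalized solutions in \cite{GS04}. Gallagher and Tristani \cite{GT20} treated large data on the fluid lifespan. Gervais and Lods \cite{GL24} extended this to a class of bilinear operators and obtained the rate $\e$ for well-prepared data.

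Gervais \cite{Ger26} covers non-bilinear operators, including the classical version of $Q$, for small data in $H^s_xL^2_p$ with $s>3/2$. For ill-prepared data he obtains an error $O(\e^{1/2})$ under an additional $L^1$-type Besov assumption. The abstract theorem of \cite{Ger26} requires the quadratic term to be bounded in $V'$ by $|g||g|_D$. This fails here, since the quantum drift contains the pointwise square $g^2$. For the relativistic Boltzmann equation with small integrable data, Li and Zhong \cite{LZ26} obtain the rate $\e$ up to logarithms in $L^\infty_x$, apart from the initial layers. This does not conflict with Theorem \ref{thm:rate}(b), whose data are not bounded in $L^1_x$.

Fluid data in $H^{1/2}$ were reached by Carrapatoso, Gallagher and Tristani \cite{CGT} for the Boltzmann and Landau equations on the torus, and by Jiang, Wang and Zhou \cite{JWZ26} for the Boltzmann--Fermi--Dirac equation. Both works take well-prepared data truncated at frequency $\e^{-\sigma}$ with $\sigma<1/4$. Corollary \ref{cor:limit} allows ill-prepared data and reaches the kinetic scale $\sigma=1$.

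Several ideas below come from the theory of low Mach number limits. The use of Strichartz estimates there goes back to Desjardins and Grenier \cite{DG99}, and the critical framework to Danchin \cite{Dan02}; see Fujii \cite{Fuj} for large data. The cancellation in the interaction of two sound waves was exploited by Lions and Masmoudi \cite{LM99}. Integration by parts in time against fast waves is used by Schochet \cite{Sch94}, and by Cheng \cite{Che12}, who obtained the rate $\e$ for the solenoidal part of ill-prepared Euler flows.

\subsection{Strategy of the proof and organization of the paper}

Theorem \ref{thm:main} is scale invariant, so we may set $\e=1$. It then concerns data that are large in $\dot H^{1/2}$ and small in $\dot H^1\cap\dot H^s$. In Section \ref{sec:unif} we show that all relevant norms of such a solution are controlled by the norm of $Pg$ in $L^4\dot H^1$. The quantum square needs no velocity derivatives: a function that is bounded, and small in $L^2_p$, is small in $L^3_p$.

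In Section \ref{sec:flux} we correct $Pg$ at low frequencies so that it solves a viscous fluid system up to a small remainder. In Section \ref{sec:limit} we compare this system with $\bar g+\ga$. Dispersion makes the error small, which improves the assumed $L^4\dot H^1$ bound and closes a continuity argument. In Section \ref{sec:rate} we write the effect of sound on the slow variables as a time derivative of size $\e$, and construct the examples showing sharpness. Appendix \ref{app} proves local existence and the pointwise bounds on $f$.

\section{Uniform estimates for the kinetic equation}\label{sec:unif}

The function $g(t,x,p)=\e g^\e(\e^2t,\e x,p)$ solves \eqref{scaled} with $\e=1$. This change of variables preserves \eqref{NSF} and multiplies the $\dot H^a$ and $\dot X^a$ norms by $\e^{a-1/2}$. It therefore reduces Theorem \ref{thm:main} to the case $\e=1$, which we assume until the theorem is proved. We may also assume $\Lambda\ge1+\sup\cF$. Throughout,
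\[
h=Pg,\qquad w=(I-P)g,\qquad z=\hbar\kappa,\qquad\eta=1+2z\cF,
\]
and $|\cdot|_*$ is the norm of $V'$. We have $\nabla_p\cF=-p\mu$ and $\nabla_p\mu=-p\eta\mu$. By \eqref{range}, $\mu$ is comparable to $e^{-|p|^2/2}$, and $\sqrt\mu$ and $\eta-1$ are Schwartz functions. These bounds and the moments of $\mu$ are locally uniform in $(z,\theta_*)$, and hence so are all constants below. The sign of $\eta$ is never used.

\subsection{Structure of the collision operator}

Let $\sd g=\nabla_pg+\frac12p\eta g=\sqrt\mu\,\nabla_p(g/\sqrt\mu)$, with adjoint $\sd^*:L^2_p\to V'$. For $f=\cF+\sqrt\mu g$ we have $\mu^{-1/2}Q(f)=-\sd^*J(g)$, where
\begin{equation}\label{J}
J(g)=\rho\Theta\big(-p\sqrt\mu+\nabla_pg-\tfrac12p\eta g\big)+\rho(p-u)\big(\sqrt\mu+\eta g+z\sqrt\mu g^2\big).
\end{equation}
The definitions \eqref{fields} say that $J(g)$ is orthogonal to $\sd\cN=\{(b+cp)\sqrt\mu:b\in\R^3,c\in\R\}$. So the equation takes the form
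\begin{equation}\label{pert}
\pa_tg+p\cdot\nabla g=Lg+\Gamma(g),\qquad P\Gamma(g)=0 .
\end{equation}

\begin{lemma}\label{lem:coer}
The operator $L:V\to V'$ is bounded and symmetric, commutes with $O(3)$, vanishes on $\cN$, and satisfies $-\la Lg,g\ra\ge c|w|_D^2$. The components of $L^{-1}A$ and $L^{-1}B$ belong to $V\cap H^2_p$.
\end{lemma}

\begin{proof}
At $g=0$ we have $\rho=\rho\Theta=m_2$ and $u=0$. The linear part of $J$ is therefore $m_2\sd g$ plus an element of $\sd\cN$. It is also orthogonal to $\sd\cN$. Hence
\[
L=-m_2\,\sd^*(I-P_{\sd})\sd,
\]
where $P_{\sd}$ is the orthogonal projection onto $\sd\cN$. Choose $n\in\cN$ with $\sd n=P_{\sd}\sd g$ and $g-n\perp\sqrt\mu$. Since $\mu$ is comparable to a Gaussian, it satisfies a Poincar\'e inequality, so $|g-n|\ls|\sd(g-n)|$. Moreover,
\[
\sd^*\sd=-\Delta_p+\tfrac14|p|^2\eta^2-\tfrac12\nabla_p\cdot(p\eta)=-\Delta_p+\tfrac14|p|^2+O(1).
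\]
Thus $|w|_D^2\ls|g-n|_D^2\ls|\sd(g-n)|^2=-m_2^{-1}\la Lg,g\ra$, and $L$ is invertible on $\cN^\perp$ by the Lax--Milgram theorem. Each component $X$ of $L^{-1}A$ or $L^{-1}B$ satisfies $(-\Delta_p+\frac14|p|^2)X\in L^2_p$, so $X\in H^2_p$.
\end{proof}

The coefficients $\rho$, $\rho u$ and $\rho\Theta$ are polynomials in $(\int F(f)\dd p)^{-1}$ and finitely many linear and quadratic moments of $g$. For small $|g|$ they are sums of $n$-linear forms on $L^2_p$ of norm at most $C^{n+1}$. Inserting $g^2=h(g+w)+w^2$ in the last term of \eqref{J} gives
\begin{equation}\label{split}
\Gamma(g)=\sum_{n\ge2}\Phi_n(g,\dots,g)-z\,\sd^*\{\rho(p-u)\sqrt\mu\,w^2\},
\end{equation}
with symmetric $n$-linear maps $\Phi_n$ satisfying
\begin{equation}\label{multi}
|\Phi_n(g_1,\dots,g_n)|_*\le C^n\sum_j|g_j|_D\prod_{i\ne j}|g_i| .
\end{equation}

A radial function $\omega(\xi)$ is called a \emph{weight} if $\omega\equiv1$, or if $0<n^{1/2}\omega(\xi)\le\omega(n\xi)\le n^s\omega(\xi)$ for all $\xi\ne0$ and real $n\ge1$. We write $\|\omega g\|$, $\|\omega g\|_D$ and $\|\omega g\|_*$ for the $L^2_\xi$ norms of $\omega|\hat g|$, $\omega|\hat g|_D$ and $\omega|\hat g|_*$, where $\hat g$ is the Fourier transform in $x$. Set
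\[
s_0=\min(s,\tfrac85),\qquad\lambda=\frac{|\xi|}{\la\xi\ra},\qquad\varpi=|\xi|\la\xi\ra^{s_0-1},\qquad\sy=\|\varpi g\| .
\]
For scalar functions of $\xi$ we have
\begin{equation}\label{conv}
\|b\|_{L^1}\ls\|\varpi b\|_{L^2},\qquad\|b_1*b_2\|_{L^2}\ls\|\lambda^{1/2}b_1\|_{L^2}\|\varpi b_2\|_{L^2}.
\end{equation}
The first bound holds because $s_0>3/2$. For the second, use $\dot H^{1/2}\cdot\dot H^1\subset L^2$ on the part of $b_1$ in $|\xi|\le1$, and Young's inequality on the rest. In particular, $\sup_x|g|\ls\sy$.

\begin{lemma}\label{lem:nl}
Suppose that $0\le f\le\Lambda+1$ and that $\sy$ is small. For every weight $\omega$,
\begin{equation}\label{nl1}
\|\omega\Gamma(g)\|_*\ls\sy^{2/3}\|\omega w\|_D+\|\lambda^{1/2}\omega g\|\,(\sy+\|\varpi w\|_D).
\end{equation}
For fixed $X\in V\cap H^2_p$, the function $E=\la\Gamma(g)-\Phi_2(h,h),X\ra$ satisfies
\begin{equation}\label{nl2}
\|\omega E\|\ls\sy\|\lambda^{1/2}\omega w\|_D+\|\lambda^{1/2}\omega g\|\,\big(\sy\|\hat g\|_{L^1_\xi L^2_p}+\|\varpi w\|_D\big).
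\end{equation}
The constants do not depend on $\omega$.
\end{lemma}

\begin{proof}
The Fourier transform of $\Phi_n$ is a convolution, and $\omega(\xi_1+\dots+\xi_n)\le n^s\sum_i\omega(\xi_i)$. Apply the second bound in \eqref{conv} to the factor carrying $\omega$ and one further factor, chosen so that the pair contains the $D$-norm of \eqref{multi}. Place the other factors in $L^1_\xi$. This gives
\begin{equation}\label{multi2}
\|\omega\Phi_n(g_1,\dots,g_n)\|_*\le C^n\sum_{i\ne j}\Big(\|\lambda^{1/2}\omega g_i\|_D\|\varpi g_j\|+\|\lambda^{1/2}\omega g_i\|\|\varpi g_j\|_D\Big)\prod_{l\ne i,j}\|\hat g_l\|_{L^1_\xi L^2_p}.
\end{equation}
Since $|g|_D\ls|g|+|w|_D$, the series in \eqref{split} obeys \eqref{nl1}. The same argument, applied to the series for $\rho$ and $\rho u$, shows that for any function $N(x,p)$,
\begin{equation}\label{coef}
\|\omega\,\sd^*\{\rho(p-u)\la p\ra^{-1}N\}\|_*\ls\|\omega N\|+\|\lambda^{1/2}\omega g\|\|\varpi N\| .
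\end{equation}
Take $N=\la p\ra\sqrt\mu w^2$. To prove \eqref{nl1}, it remains to show $\|\omega N\|\ls\sy^{2/3}\|\omega w\|_D$ for every weight. The function $\sqrt\mu w=f-\cF-\sqrt\mu h$ is bounded, so
\[
\sup_x\|\la p\ra\sqrt\mu w\|_{L^3_p}^3\ls\sup_x\int\la p\ra^3\mu w^2\dd p\ls\sy^2 .
\]
For $\omega\equiv1$ we conclude by H\"older's inequality and $V\subset L^6_p$. Otherwise, use the homogeneous Littlewood--Paley decomposition in $x$ to write $w^2=\sum_k\dot\Delta_kw\,(\dot S_{k+1}w+\dot S_kw)$. The $k$th term has spectrum in $|\xi|\ls2^k$, and the $\dot S_k$ are uniformly bounded on $L^\infty_xL^3_p$. Therefore
\[
\|\dot\Delta_jN\|\ls\sy^{2/3}\sum_{k\ge j-C}\|\dot\Delta_kw\|_D .
\]
In this sum $\omega(2^j)\ls2^{(j-k)/2}\omega(2^k)$, and Young's inequality for series finishes the proof of \eqref{nl1}.

For \eqref{nl2}, observe that $\la p\ra\sqrt\mu\,\sd X\in L^3_p$, so $\int\la p\ra\sqrt\mu\,|w_1w_2\,\sd X|\dd p\ls|w_1||w_2|_D$. Hence all of $\la\Gamma(g),X\ra$ is a series of symmetric scalar forms $E_n$ satisfying \eqref{multi}, and
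\[
E=E_2(w,g+h)+\sum_{n\ge3}E_n(g,\dots,g).
\]
Now apply \eqref{multi2} to each term.
\end{proof}

\subsection{Local conservation laws and macroscopic dissipation}

We identify operators with their Fourier symbols. Let $\sT=ip\cdot\xi$, $\sA=P\sT P$ and $\sC=(I-P)\sT P$, so that $\sC^*=-P\sT(I-P)$. Then \eqref{pert} splits into
\begin{equation}\label{mm}
\pa_th+\sA h=\sC^*w,\qquad\pa_tw+\sC h+(I-P)\sT w=Lw+\Gamma(g).
\end{equation}
In coordinates, the first equation is
\begin{equation}\label{cons}
\begin{gathered}
\pa_t\fu+\alpha\nabla r=-\nabla\cdot\la w,A\ra,\qquad\pa_tq=-\frac2\psi\nabla\cdot\la w,B\ra,\\
\pa_tr+(1+\beta)\nabla\cdot\fu=-\frac2\phi\nabla\cdot\la w,B\ra .
\end{gathered}
\end{equation}
Thus $\sA(\xi)$ is skew-adjoint on $\cN$, with eigenvalues $ijc_{\rm ac}|\xi|$ for $j=0,\pm1$, where $c_{\rm ac}^2=\alpha(1+\beta)$. Its eigenprojections $\Pi_j$ are smooth for $\xi\ne0$ and homogeneous of degree zero, and $\Pi_0=\Pi$. We write $\sA^{-1}$ for its inverse on the range of $P-\Pi$. Finally,
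\begin{equation}\label{Ch}
\sC h=\frac1{m_2}\nabla\fu:A+\frac2{m_0\beta\phi}\nabla\vartheta\cdot B .
\end{equation}

The next lemma uses a compensating function in the manner of Kawashima \cite{Kaw90}.

\begin{lemma}\label{lem:lyap}
There are quadratic forms $\cE_\xi$ on $L^2_p$, uniformly equivalent to $|\cdot|^2$, such that solutions of \eqref{pert} satisfy
\[
\ddt\cE_\xi(\hat g)+c\big(|\hat w|_D^2+\lambda^2|\hat g|^2\big)\le C|\widehat{\Gamma(g)}|_*^2\qquad\text{for a.e. }\xi .
\]
\end{lemma}

\begin{proof}
We drop the hats. Lemma \ref{lem:coer} and $P\Gamma=0$ give $\ddt|g|^2+c|w|_D^2\le C|\Gamma|_*^2$. By \eqref{Ch}, parity and isotropy, $|\sC h|^2\ge c|\xi|^2(|\fu|^2+|\vartheta|^2)$. So \eqref{mm} and \eqref{cons} yield
\begin{align*}
\ddt{\rm Re}\la w,\sC h\ra&\le-c|\xi|^2(|\fu|^2+|\vartheta|^2)+C|\xi|\la\xi\ra|h|(|w|_D+|\Gamma|_*)+C|\xi|^2|w|^2,\\
\ddt{\rm Re}\big(\fu\cdot\overline{i\xi r}\big)&\le-\alpha|\xi|^2|r|^2+C|\xi|^2(|\fu|^2+|h||w|).
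\end{align*}
Take $\cE_\xi=|g|^2+c_1\la\xi\ra^{-2}{\rm Re}\big(\la w,\sC h\ra+c_2\,\fu\cdot\overline{i\xi r}\big)$, choosing first $c_2$ and then $c_1$ small.
\end{proof}

\subsection{Uniform estimates for large solutions}

The following local result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:loc}
There is $\delta_0>0$ with the following property. If $g_0\in\dot H^{1/2}\cap\dot H^{s_0}$ is $\Lambda$-admissible and $\|\varpi g_0\|\le\delta_0$, then \eqref{pert} has a unique strong solution on $[0,1]$, with $s_0$ in place of $s$. It is $(\Lambda+1)$-admissible on $[0,1]$ and $\Lambda$-admissible at $t=1$. If $g_0\in L^2$, then $g\in C([0,1];L^2)\cap L^2(0,1;L^2_D)$.
\end{proposition}

For $0\le a\le s-1$, put
\[
\delta_a=\|g_0\|_{\dot H^{a+1}}+\delta\|g_0\|_{\dot H^{a+1/2}} .
\]
Since $\e=1$ and we may assume $\delta\le1$, we have $\|\varpi g_0\|+\delta_{1/2}\ls\delta$.

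\begin{proposition}\label{prop:apriori}
Let $\delta_0$ be small enough, depending on $s$ and $\Lambda$. Let $g$ be a solution on $[0,T)$ obtained by iterating Proposition \ref{prop:loc}, and suppose that
\begin{equation}\label{boot}
\sup_{t<T}\sy(t)\le\delta_0,\qquad\|h\|_{L^4\dot H^1}\le K .
\end{equation}
Then, for $\omega=\varpi$ and for $\omega=|\xi|^a$ with $a\in\{0\}\cup[\frac12,s]$,
\begin{equation}\label{energy}
\sup_{t<T}\|\omega g\|^2+\int_0^T\big(\|\omega w\|_D^2+\|\lambda\omega g\|^2\big)\dd t\le C_K\|\omega g_0\|^2 .
\end{equation}
Moreover $\|\sy\|_{L^4_t}\le C_K$, and for $a\in\{0,\frac12,s-1\}$,
\begin{equation}\label{micro}
\|w(t)\|_{\dot H^a}\le e^{-ct}\|w(0)\|_{\dot H^a}+C_K\delta_a .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cE_\omega=\int\omega^2\cE_\xi(\hat g)\dd\xi$, and let $\cD_\omega$ be the integrand in \eqref{energy}. Then
\[
\sy^2\ls\|h\|_{\dot H^1}^2+\cD_\varpi,\qquad\|\lambda^{1/2}\omega g\|^2\ls\min\big(\cE_\omega,\cE_\omega^{1/2}\cD_\omega^{1/2}\big).
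\]
Combine these bounds with Lemma \ref{lem:lyap} and \eqref{nl1}. For small $\delta_0$, Young's inequality gives
\begin{equation}\label{gron}
\ddt\cE_\omega+c\cD_\omega\le C\big(\|h\|_{\dot H^1}^4+\cD_\varpi\big)\cE_\omega .
\end{equation}
When $\omega=\varpi$, the term $C\cD_\varpi\cE_\varpi$ is absorbed on the left, and Gr\"onwall's lemma gives \eqref{energy}. The coefficient in \eqref{gron} then has integral at most $C_K$. This proves \eqref{energy} for every weight whose norms are known to be finite on bounded time intervals, which covers $a\le s_0$. For $a>s_0$, use the weights $\min(|\xi|^a,n|\xi|^{s_0})$ and let $n\to\infty$. The bound on $\|\sy\|_{L^4_t}$ follows from $\sy^4\ls\|h\|^4_{\dot H^1}+\sy^2\cD_\varpi$.

Finally, test the second equation of \eqref{mm} with $w$ and use \eqref{nl1}:
\[
\ddt\|w\|_{\dot H^a}^2+c\|w\|^2_{\dot H^a}\ls\|h\|_{\dot H^{a+1}}^2+\|g\|^2_{\dot H^{a+1/2}}(\sy^2+\cD_\varpi).
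\]
Integrating and using \eqref{energy} gives \eqref{micro}.
\end{proof}

\section{Computation of the macroscopic fluxes}\label{sec:flux}

\subsection{Quadratic and dissipative contributions}

The next identities appear in \cite[Section 4.3]{CHH}. We include a short proof valid on the whole range \eqref{range}. As there, it expands the local equilibria.

\begin{lemma}\label{lem:quad}
For $h\in\cN$ with coordinates $(\fu,q,r)$, we have $P\Phi_2(h,h)=0$, and $k[h]=-L^{-1}\Phi_2(h,h)$ satisfies
\[
\la k[h],A\ra=\frac1{m_2}\Big(\fu\otimes\fu-\frac{|\fu|^2}3\mathbb I\Big),\qquad\la k[h],B\ra=\frac1{2m_2}\Big(\psi q+\frac{2\phi}3r\Big)\fu .
\]
\end{lemma}

\begin{proof}
The functions $(e^{|p-U|^2/(2\Theta)+\theta}-z)^{-1}$ are zeros of $Q$. Their perturbations form a smooth manifold of Schwartz functions whose tangent space at $0$ is $\cN$. So there is a curve $g_\tau=\tau h+\tau^2k+O(\tau^3)$ on this manifold with $Pg_\tau=\tau h$. At order $\tau^2$, the identity $Lg_\tau+\Gamma(g_\tau)=0$ gives $Lk+\Phi_2(h,h)=0$, so $k=k[h]$.

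The equilibrium $f_\tau=\cF+\sqrt\mu g_\tau$ is isotropic about $U=\tau\fu/(m_2+\tau\varrho)$. Also $\int|p|^2f_\tau=\frac35m_2\psi+\tau\phi r$, because $\int|p|^4\mu=5\int|p|^2\cF$. Its traceless stress is therefore $(m_2+\tau\varrho)(U\otimes U-\frac13|U|^2\mathbb I)$, and
\[
\int p|p|^2f_\tau=\frac53U\int|p|^2f_\tau+O(\tau^3)=\tau\psi\fu+\frac{\tau^2}{m_2}\Big(\frac53\phi r-\psi\varrho\Big)\fu+O(\tau^3).
\]
Take the coefficients of $\tau^2$ and use $\psi\varrho=\phi r-\psi q$.
\end{proof}

For $\cN$-valued functions of $x$, define
\[
\cQ(h,h')=-\sC^*L^{-1}\Phi_2(h,h'),\qquad\sB=-\sC^*L^{-1}\sC,\qquad\bB=\sum_j\Pi_j\sB\Pi_j .
\]
The form $\cQ(h,h')$ is a linear combination of first derivatives of $h\otimes h'$, the collection of products of coordinates. By isotropy, $\la L^{-1}B_i,B_j\ra=\frac13\la L^{-1}B,B\ra\delta_{ij}$ and
\[
\la L^{-1}A_{ij},A_{kl}\ra=\tfrac1{10}\la L^{-1}A,A\ra\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
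\]
Together with \eqref{cons} and \eqref{Ch}, this shows that $-\sB h$ has coordinates
\[
\Big(\nu_\hbar\big(\Delta\fu+\tfrac13\nabla\nabla\cdot\fu\big),\ \kappa_\hbar\Delta\vartheta,\ (1+\beta)\kappa_\hbar\Delta\vartheta\Big),\qquad\vartheta=q+\frac{\beta r}{1+\beta}.
\]
In the variables $(r,\fu\cdot\xi/|\xi|)$, the matrices $\Pi_{\pm1}$ have diagonal entries $1/2$. Hence $\bB$ equals $-\nu_\hbar\Delta$ on solenoidal velocities, $-\kappa_\hbar\Delta$ on the thermal mode, and $-\gamma\Delta$ on the acoustic modes. By Lemma \ref{lem:quad}, the equations for $\bar g$ and $\ga$ become
\begin{equation}\label{profiles}
(\pa_t+\sA+\bB)\bar g=\Pi\cQ(\bar g,\bar g),\qquad(\pa_t+\sA+\bB)\ga=0 .
\end{equation}

\subsection{The corrected macroscopic equation}

Define
\begin{equation}\label{K}
\sK=\mathbf 1_{|\xi|\le1}\big(-\sC^*L^{-1}(I-P)+\sK_0P\big),\qquad\sK_0=\sum_{j\ne l}\frac{\Pi_j\sB\Pi_l}{ic_{\rm ac}|\xi|(j-l)} .
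\end{equation}
Then $\sK_0$ is homogeneous of degree one, $\Pi\sK_0\Pi=0$, and $\sA\sK_0-\sK_0\sA=\sB-\bB$.

\begin{proposition}\label{prop:macro}
Under the assumptions of Proposition \ref{prop:apriori},
\begin{equation}\label{macro}
(\pa_t+\sA+\bB)(h+\sK g)=\cQ(h,h)+R,
\end{equation}
where $\|\sK g\|_{\dot X^a}+\|R\|_{L^2\dot H^{a-1}}\le C_K\delta_a$ for $a\in\{0,\frac12,s-1\}$.
\end{proposition}

\begin{proof}
The bound on $\sK g$ follows from $|\sK\hat g|\ls\lambda|\hat g|$ and \eqref{energy}. Let $E$ collect the functions of Lemma \ref{lem:nl} for which $X$ is a component of $L^{-1}A$ or $L^{-1}B$. Apply $\sC^*L^{-1}$ to the second equation of \eqref{mm} and subtract the result from the first. On the Fourier side,
\[
\pa_t(h-\sC^*L^{-1}w)+\sA h+\sB h=\cQ(h,h)+O\big(|\xi|^2|\hat w|+|\xi||\hat E|\big).
\]
Also $\pa_t\sK_0h=-\sK_0\sA h+O(|\xi|^2|\hat w|)$. Adding these identities and using the commutator relation, we obtain \eqref{macro} for $|\xi|\le1$ with $|\hat R|\ls|\xi|^2|\hat w|+|\xi|^3|\hat h|+|\xi||\hat E|$. For $|\xi|>1$ we simply have $R=\sC^*w+\bB h-\cQ(h,h)$. So for all $\xi$,
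\[
|\xi|^{a-1}|\hat R|\ls|\xi|^{a+1}\big(|\hat w|+\lambda|\hat h|+|\widehat{h\otimes h}|\big)+|\xi|^a|\hat E| .
\]
In $L^2_{t,\xi}$, the first two terms are bounded by $C_K\|g_0\|_{\dot H^{a+1}}$ because of \eqref{energy}. So is the third, since \eqref{conv} bounds it by $\|\lambda^{1/2}|\xi|^{a+1}\hat h\|_{L^4_tL^2_\xi}\|\sy\|_{L^4_t}$.

For the last term, Agmon's inequality at low frequencies gives $\|\hat g\|_{L^1_\xi L^2_p}^2\ls\sy\|\lambda\varpi g\|$. Hence $\|\hat g\|_{L^4_tL^1_\xi L^2_p}\le C_K\delta$. Then \eqref{nl2} and \eqref{energy} give $\|E\|_{L^2\dot H^a}\le C_K\delta\|g_0\|_{\dot H^{a+1/2}}$.
\end{proof}

\section{Derivation of the incompressible Navier--Stokes--Fourier system}\label{sec:limit}

\subsection{Estimates for the fluid system}

We use the following standard product laws \cite[Chapters 1--2]{BCD}, valid for $a\ge0$ and $0\le\sigma\le s$:
\begin{gather}
\|b_1b_2\|_{\dot H^a}\ls\|b_1\|_{\dot H^{a+1/2}}\|b_2\|_{\dot H^1}+\|b_1\|_{\dot H^1}\|b_2\|_{\dot H^{a+1/2}},\qquad\|b_1b_2\|_{\dot H^{-1/2}}\ls\|b_1\|_{\dot H^1}\|b_2\|_{L^2},\label{prod1}\\
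\|b_1b_2\|_{H^\sigma}\ls\|\nabla b_1\|_{H^{s-1}}\|b_2\|_{H^\sigma},\qquad\||\nabla|^{-1}(b_1b_2)\|_{H^\sigma}\ls\|b_1\|_{H^s}\|b_2\|_{H^\sigma}.\label{prod2}
\end{gather}
The low frequencies in \eqref{prod2} are handled by $\hat b_1\in L^1$ and by $L^{6/5}\subset\dot H^{-1}$, respectively.

By the Fujita--Kato theory \cite[Chapter 5]{BCD}, each datum in $\dot H^{1/2}$ generates a unique fluid solution. If its lifespan $T_*$ is finite, its norm in $L^4(0,T_*;\dot H^1)$ is infinite. If $T_*=\infty$, this norm is finite; for the velocity this is proved in \cite{GIP03}, and for $q$ it follows from the linear energy estimate. Regularity propagates: if $\|\bar g\|_{L^4\dot H^1}\le K_0$, then \eqref{prod1} and Gr\"onwall's lemma give
\begin{equation}\label{fluid}
\|\bar g\|_{\dot X^a}+\|\pa_t\bar g\|_{L^2\dot H^{a-1}}\le C_{K_0}\|\bar g(0)\|_{\dot H^a},\qquad0\le a\le s .
\end{equation}

\begin{lemma}\label{lem:par}
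Let $\e>0$ and $\cQ'\in\{\cQ,\Pi\cQ\}$. Suppose that
\[
(\pa_t+\e^{-1}\sA+\bB)(d+n)=\cQ'(d,b)+S .
\]
Then, whenever the left-hand sides are finite,
\begin{align*}
\|d\|_{\dot X^{1/2}}&\le C_K\big(\|d(0)\|_{\dot H^{1/2}}+\|n\|_{\dot X^{1/2}}+\|S\|_{L^2\dot H^{-1/2}}\big)&&\text{if }\|b\|_{L^4\dot H^1}\le K,\\
\|d\|_{X^{s-1}}&\le C_K\big(\|d(0)\|_{H^{s-1}}+\|n\|_{X^{s-1}}+\||\nabla|^{-1}S\|_{L^2H^{s-1}}\big)&&\text{if }\|\nabla b\|_{L^2H^{s-1}}\le K .
\end{align*}
The constants are independent of $\e$ and $T$.
\end{lemma}

\begin{proof}
Replacing $d$ by $d+n$ and $S$ by $S-\cQ'(n,b)$, we may assume $n=0$. In the energy estimate $\sA$ drops out and $\bB\ge c|\xi|^2$. By \eqref{prod1} and \eqref{prod2}, the bilinear term contributes at most
\[
C\|b\|_{\dot H^1}\|d\|_{\dot H^{1/2}}^{1/2}\|d\|_{\dot H^{3/2}}^{3/2}\qquad\text{or}\qquad C\|\nabla b\|_{H^{s-1}}\|d\|_{H^{s-1}}\|\nabla d\|_{H^{s-1}},
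\]
respectively. Young's and Gr\"onwall's inequalities conclude the proof.
\end{proof}

\subsection{Acoustic modes}

\begin{lemma}\label{lem:disp}
For every $\e>0$, the function $U=e^{\gamma t\Delta}e^{\pm ic_{\rm ac}t|\nabla|/\e}U_0$ satisfies, on $\R_+\times\R^3$,
\[
\e^{-1/4}\|U\|_{L^4_{t,x}}+\e^{-1/2}\|U\|_{L^6_xL^2_t}\ls\|U_0\|_{\dot H^{1/2}} .
\]
\end{lemma}

\begin{proof}
The heat semigroup is a contraction on $L^4_x$ and is dominated pointwise by the Hardy--Littlewood maximal function in $x$. The latter is bounded on $L^6_xL^2_t$ by the Fefferman--Stein inequality \cite[Chapter II]{Ste}. So we may omit $e^{\gamma t\Delta}$ and rescale time to make $c_{\rm ac}/\e=1$. The first bound is then Strichartz's inequality.

For the second, use polar coordinates in $\xi$, Plancherel's theorem in $t$, and Minkowski's inequality. The extension operator of the sphere maps $L^2(\mathbb S^2)$ to $L^6(\R^3)$ by the Stein--Tomas theorem \cite[Chapters VIII--IX]{Ste}. Thus
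\[
\|U\|^2_{L^6_xL^2_t}\ls\int_0^\infty\tau^4\Big\|\int_{\mathbb S^2}e^{i\tau x\cdot\sigma}\hat U_0(\tau\sigma)\dd\sigma\Big\|^2_{L^6_x}\dd\tau\ls\int_0^\infty\tau^3\|\hat U_0(\tau\,\cdot)\|^2_{L^2(\mathbb S^2)}\dd\tau\ls\|U_0\|^2_{\dot H^{1/2}}.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\e=1$. We have $\|\bar g\|_{L^4\dot H^1}+\|\ga\|_{L^4\dot H^1}\le C_0K_0$. Set $K=C_0K_0+2$. Construct $g$ by iterating Proposition \ref{prop:loc}, and let $T'\le T$ be maximal such that \eqref{boot} holds on $[0,T')$. For small $\delta_*$ we have $T'>0$. We work on $[0,T')$, with constants depending on $K_0$.

\emph{Step 1. The error equation.} Let
\[
d=h-\bar g-\ga,\qquad\pi=\sA^{-1}(P-\Pi)\cQ(\bar g,\bar g).
\]
The corrector $\pi$ accounts for the pressure. By \eqref{profiles} and \eqref{macro}, we have $d(0)=0$ and
\begin{equation}\label{err}
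(\pa_t+\sA+\bB)(d+\sK g-\pi)=\cQ(d,h+\bar g+\ga)+\cQ(\ga,2\bar g+\ga)+R-(\pa_t+\bB)\pi .
\end{equation}
Since $\pi$ is a bounded Fourier multiplier applied to $\bar g\otimes\bar g$, the bounds \eqref{prod1} and \eqref{fluid} with $a=1$ give
\[
\|\pi\|_{\dot X^{1/2}}+\|(\pa_t+\bB)\pi\|_{L^2\dot H^{-1/2}}\ls\delta^2 .
\]

\emph{Step 2. Dispersion.} Lemma \ref{lem:disp} gives $\||\nabla|^{1/4}\ga\|_{L^4_{t,x}}\ls\|g_0\|_{\dot H^{3/4}}\ls\delta^{1/2}$. By Sobolev embedding and interpolation,
\[
\|\ga\|_{L^4_tL^6_x}\ls\||\nabla|^{1/2}\ga\|_{L^4_tL^3_x}\ls\||\nabla|^{1/4}\ga\|_{L^4_{t,x}}^{2/3}\|\ga\|_{L^4\dot H^1}^{1/3}\ls\delta^{1/3}.
\]
The fractional Leibniz rule and Sobolev embedding give $\|b_1b_2\|_{\dot H^{1/2}}\ls\||\nabla|^{1/2}b_1\|_{L^3}\|b_2\|_{\dot H^1}$. Hence $\|\cQ(\ga,2\bar g+\ga)\|_{L^2\dot H^{-1/2}}\ls\delta^{1/3}$.

\emph{Step 3. Conclusion.} By \eqref{energy}, $d\in\dot X^{1/2}$. Lemma \ref{lem:par} and Proposition \ref{prop:macro} now give $\|d\|_{\dot X^{1/2}}\ls\delta^{1/3}$. For small $\delta_*$ we obtain
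\[
\|h\|_{L^4\dot H^1}\le C_0K_0+C\delta^{1/3}\le K-1,\qquad\sy\le C\delta\le\delta_0/2 .
\]
If $T'<T$, Proposition \ref{prop:loc} applies at every integer time up to $T'$. The solution then extends beyond $T'$, and \eqref{boot} persists by continuity. This contradicts maximality, so $T'=T$.

Now \eqref{energy} and \eqref{micro} give \eqref{main1} and \eqref{main3}. Since $\|w\|_{L^4\dot H^1}\ls\delta$, the bounds on $d$ and $\ga$ give \eqref{main2}. Finally, \eqref{nl1} shows that $\||\xi|^s\Gamma(g)\|_*$ is locally square integrable in time, so $g$ is continuous with values in $\dot H^s$.
\end{proof}

Fix a linear map $\mathcal I:\cN\to C_c^\infty(\R^3_p)$ with $P\mathcal I=I$. Note that data with a fixed compact support in $p$ are admissible as soon as $\e\|g_0\|_{L^\infty}$ is small.

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By the choice of $T$, we have $\bar g\in L^4\dot H^1$. Let $\bar g^\e$ be the fluid solution with datum $\Pi g_0^\e$. Apply Lemma \ref{lem:par} with $d=\bar g^\e-\bar g$ and $b=\bar g^\e+\bar g$, as long as $\|d\|_{L^4\dot H^1}\le1$. It shows that for small $\e$ the solution $\bar g^\e$ exists on $[0,T)$, and that it tends to $\bar g$ in $\dot X^{1/2}$. By interpolation, $\delta\to0$. So Theorem \ref{thm:main} applies, and \eqref{main2} gives both limits.

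For the last assertion, take $g_0^\e=\mathcal I\,\mathbf 1_{\e|\xi|\le1}\bar g_0$. Then $\delta\to0$ by dominated convergence, and $\e\|g^\e_0\|_{L^\infty}\ls\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semi}]
The isomorphism $L-P:V\to V'$ and the functions $A,B$ depend continuously on $z$. Hence so do $\nu_\hbar$ and $\kappa_\hbar$. At $z=0$ we have $m_0=m_2=M$, $\phi=3$, $\psi=5$ and $\beta=2/3$. Then $A$ and $B$ are Hermite functions of degrees two and three, with
\[
LA=-2MA,\qquad LB=-3MB,\qquad|A|^2=10M,\qquad|B|^2=\tfrac{15}2M .
\]
This gives the values $1/(2M)$ and $1/(3M)$. In the preceding proof, the change of coefficients adds a source tending to zero in $L^2\dot H^{-1/2}$, and the constants of Theorem \ref{thm:main} are uniform near $z=0$.
\end{proof}

\section{Sharp rates of convergence}\label{sec:rate}

We prove Theorem \ref{thm:rate} in the original variables, writing $g=g^\e=h+w$. The rescaled datum satisfies $\delta_a\ls\e^{a+1/2}$. So \eqref{micro} with $a=0$ and $a=s-1$ gives \eqref{rate3}. Likewise, Proposition \ref{prop:macro} becomes
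\begin{equation}\label{macroe}
(\pa_t+\e^{-1}\sA+\bB)(h+\sK_\e g)=\cQ(h,h)+R,\qquad\|\sK_\e g\|_{X^{s-1}}+\||\nabla|^{-1}R\|_{L^2H^{s-1}}\ls\e,
\end{equation}
where $\sK_\e(\xi)=\sK(\e\xi)$. Let the superscripts $\flat$ and $\sharp$ denote restriction to $\e|\xi|\le1$ and $\e|\xi|>1$. From \eqref{energy} and \eqref{fluid},
\begin{equation}\label{bounds}
\begin{gathered}
\|g\|_{L^\infty H^s}+\|h^\flat\|_{X^s}+\|\bar g\|_{X^s}+\|\ga\|_{X^s}+\|\pa_t\bar g\|_{L^2H^{s-1}}\ls1,\\
\|w\|_{L^2H^s}+\|h^\sharp\|_{L^2H^s}\ls\e .
\end{gathered}
\end{equation}
In particular, $\|h\|_{X^{s-1}}\ls1$.

\subsection{The thermal and solenoidal modes}

Call an expression \emph{negligible} if it equals $\pa_tn+S$ with $\|n\|_{X^{s-1}}+\||\nabla|^{-1}S\|_{L^2H^{s-1}}\ls\e$.

\begin{lemma}\label{lem:nf}
The difference $\Pi\cQ(h,h)-\Pi\cQ(\Pi h,\Pi h)$ is negligible.
\end{lemma}

\begin{proof}
Terms containing $h^\sharp$ are negligible by \eqref{prod2} and \eqref{bounds}. It remains to treat $\Pi\cQ(Z,W)$ and $\Pi\cQ(W,W)$, where $Z=\Pi h^\flat$ and $W=(P-\Pi)h^\flat$.

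Put $\Xi=\sA^{-1}W$ and $w'=\sA^{-1}(P-\Pi)\sC^*w^\flat$. The conservation laws give $\e\pa_tZ=\Pi\sC^*w^\flat$ and $W=-\e\pa_t\Xi+w'$. Hence
\[
\cQ(Z,W)=-\e\pa_t\cQ(Z,\Xi)+\cQ(\e\pa_tZ,\Xi)+\cQ(Z,w').
\]
Both $\e\pa_tZ$ and $w'$ are $O(\e)$ in $L^2H^{s-1}$, and $\|\nabla\Xi\|_{H^s}\ls\|W\|_{H^s}\ls1$. So the last two terms are negligible by \eqref{prod2}. The same product law gives
\[
\|Z\otimes\Xi\|_{H^s}\ls\|Z\|_{H^s}\|W\|_{H^s},\qquad\|\nabla(Z\otimes\Xi)\|_{H^s}\ls\|\nabla Z\|_{H^s}\|W\|_{H^s}.
\]
Thus $\|\cQ(Z,\Xi)\|_{X^{s-1}}\ls1$, and the first term is negligible too.

Let $(v,0,r)$ be the coordinates of $W$. By \eqref{cons},
\[
S_1=\e\pa_tr+(1+\beta)\nabla\cdot v\qquad\text{and}\qquad S_2=\e\pa_tv+\alpha\nabla r
\]
are $O(\e)$ in $L^2H^{s-1}$. By Lemma \ref{lem:quad}, the coordinates of $\Pi\cQ(W,W)$ are constant multiples of $\mP\nabla\cdot(v\otimes v)$ and $\nabla\cdot(rv)$. Since $v$ is a gradient, $\mP$ annihilates $v\cdot\nabla v$ as well as $r\nabla r$. Therefore
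\begin{align*}
(1+\beta)\mP\nabla\cdot(v\otimes v)&=\mP\big(-\e\pa_t(rv)+rS_2+vS_1\big),\\
\nabla\cdot(rv)&=-\e\pa_t\Big(\frac{r^2}{2(1+\beta)}+\frac{|v|^2}{2\alpha}\Big)+\frac{rS_1}{1+\beta}+\frac{v\cdot S_2}\alpha .
\end{align*}
Both right-hand sides are negligible by \eqref{prod2} and \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of \eqref{rate1}]
Take $n$ and $S$ from Lemma \ref{lem:nf}; applying $\Pi$, we may assume $n=\Pi n$. By \eqref{macroe}, the difference $d_\Pi=\Pi h-\bar g$ vanishes initially and solves
\[
(\pa_t+\e^{-1}\sA+\bB)(d_\Pi+\Pi\sK_\e g-n)=\Pi\cQ(d_\Pi,\Pi h+\bar g)+\Pi R+S-\bB n .
\]
The second estimate of Lemma \ref{lem:par} gives \eqref{rate1}.
\end{proof}

\subsection{The full macroscopic error}

\begin{proof}[Proof of \eqref{rate2}]
Equation \eqref{err} holds with $\e^{-1}\sA$, $\sK_\e$ and $\e\pi$ in place of $\sA$, $\sK$ and $\pi$. By \eqref{prod2} and \eqref{bounds},
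\[
\|\pi\|_{X^{s-1}}+\||\nabla|^{-1}(\pa_t+\bB)\pi\|_{L^2H^{s-1}}\ls1 .
\]
Let $a_0=\|(P-\Pi)g_0\|_{H^s}$. By Lemma \ref{lem:par}, it suffices to show
\begin{equation}\label{bil}
\|\ga\otimes b\|_{L^2H^{s-1}}\ls\e^{1/2}a_0\qquad\text{for }b\in\{\ga,\bar g\}.
\end{equation}
Let $\Delta_j$, $j\ge0$, be the inhomogeneous dyadic blocks. Lemma \ref{lem:disp} gives
\[
\e^{-1/4}\|\Delta_j\ga\|_{L^4_{t,x}}+\e^{-1/2}\|\Delta_j\ga\|_{L^6_xL^2_t}\ls2^{j(1/2-s)}a_0 .
\]
Next, $\|\Delta_k\bar g\|_{L^4_{t,x}}\ls2^{k/4}\|\Delta_k\bar g\|_{\dot X^0}\ls2^{k(1/4-s)}$. Integrating $\pa_t|\Delta_k\bar g|^3$ in time, we find
\[
\|\Delta_k\bar g\|^3_{L^3_xL^\infty_t}\le\|\Delta_k\bar g(0)\|_{L^3}^3+3\|\Delta_k\bar g\|^2_{L^4_{t,x}}\|\Delta_k\pa_t\bar g\|_{L^2_{t,x}}\ls2^{3k(1/2-s)} .
\]
For either choice of $b$, H\"older's inequality gives $\|\Delta_j\ga\otimes\Delta_kb\|_{L^2_{t,x}}\ls\e^{1/2}a_02^{(j+k)(1/2-s)}$. Multiplying by $2^{(s-1)\max(j,k)}$ and summing proves \eqref{bil}.
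\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
Choose $\chi_1\in C_c^\infty(\R^3_p)\cap\cN^\perp$ with $\Sigma=\la L^{-1}\chi_1,A\ra\ne0$, and choose $0\ne b\in C_c^\infty(\R_x^3)$. The velocity coordinate of $\Pi(p\cdot\nabla L^{-1}(b\chi_1))$ is $\mP(\Sigma\nabla b)$. It is nonzero, because the traceless matrix $\Sigma$ is not a multiple of the identity. So for at least one choice of sign, the datum $g_0=\mathcal I\bar g_0\pm b\chi_1$ satisfies
\[
H:=\Pi\big(p\cdot\nabla L^{-1}(I-P)g_0\big)\ne0 .
\]
It is admissible for small $\e$, and $Pg_0=\bar g_0$. Fix $T$ below the fluid lifespan.

Let $e=\Pi h-\bar g+\Pi\sK_\e g$. By \eqref{K}, $\e^{-1}e(0)\to H$ in $L^2$. Since $\ga=0$, \eqref{rate2} gives $\|h-\bar g\|_{X^{s-1}}\ls\e$. So
\[
\pa_te=-\bB e+\Pi\cQ(h-\bar g,h+\bar g)+\Pi R=O(\e)\quad\text{in }L^2H^{-1}.
\]
For fixed $t>0$, the identity $\Pi\sK_0\Pi=0$ and the bounds \eqref{rate2}--\eqref{rate3} give
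\[
\|\Pi\sK_\e g(t)\|_{H^{-1}}\ls\e\|(I-\Pi)g(t)\|_{L^2}=o(\e).
\]
Hence $\liminf\e^{-1}\|\Pi h(t)-\bar g(t)\|_{H^{-1}}\ge\|H\|_{H^{-1}}-Ct^{1/2}$, which is positive for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
We use a Knapp-type wave packet, which does not disperse in unit time. By \eqref{cons}, there is $\mathbf e\in\cN$ with $P(p_1\mathbf e)=c_{\rm ac}\mathbf e$ and coordinates $\fu=(1,0,0)$, $q=0$, $r>0$. Its coordinate $\vartheta$ is then positive. By \eqref{Ch} and Lemma \ref{lem:quad},
\[
\sigma_0:=\la k[\mathbf e],p_1\mathbf e\ra=\frac1{m_2}\la k[\mathbf e],A_{11}\ra+\frac{2\vartheta}{m_0\beta\phi}\la k[\mathbf e],B_1\ra>0 .
\]
Choose real functions $\varphi_1,\varphi_2$ with $\hat\varphi_i\in C_c^\infty(\{\xi_1\ne0\})$ and $\sigma_0\int\varphi_1^2\pa_1\varphi_2\dd x=1$. Set
\[
\varphi_i^\e(x)=\e^{1/2}\varphi_i(x_1,\e^{1/2}x_2,\e^{1/2}x_3),\qquad U_i(t)=e^{-t\sA/\e}(P-\Pi)(\varphi_i^\e\mathbf e).
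\]
Then $\|\varphi_i^\e\|_{H^k}\le C_k$ and $\|\hat\varphi^\e_i\|_{L^1}\ls\e^{1/2}$. The data $g_0^\e=\mathcal IU_1(0)$ are admissible for small $\e$, with $\bar g=0$ and $\ga=e^{\gamma t\Delta}U_1$. Let $\Psi=e^{-\gamma t\Delta}U_2$, which solves the equation adjoint to that of $\ga$.

On the Fourier support of $\varphi_i^\e$ we have $|\xi|=|\xi_1|+O(\e)$ and $\Pi_{{\rm sgn}\,\xi_1}\mathbf e=\mathbf e+O(\e^{1/2})$. So for $0\le t\le1$,
\[
\hat g_{\rm ac}(t,\xi)=e^{-ic_{\rm ac}t\xi_1/\e}\hat\varphi_1^\e(\xi)\big(\mathbf e+O(t+\e^{1/2})\big),
\]
and the same holds for $\hat\Psi$ with $\varphi_2^\e$. Since $\sigma_0\int(\varphi_1^\e)^2\pa_1\varphi_2^\e\dd x=\e^{1/2}$, Young's inequality gives
\[
(\cQ(\ga,\ga),\Psi)_{L^2}=\e^{1/2}\big(1+O(t+\e^{1/2})\big).
\]
Put $d=h-\ga$. By \eqref{macroe},
\[
\ddt(d+\sK_\e g,\Psi)_{L^2}=\big(\cQ(\ga,\ga)+\cQ(d,h+\ga)+R,\Psi\big)_{L^2}.
\]
By \eqref{rate2}, the middle term is at most $C\|d\|_{L^2}\|h+\ga\|_{L^2}\|\nabla\Psi\|_{L^\infty}\ls\e$. The terms $R$ and $\sK_\e g$ contribute $O(\e)$ after integration. Thus
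\[
(d(t),\Psi(t))_{L^2}=\e^{1/2}\big(t+O(t^2)\big)+O(\e).
\]
Since $\|\Psi(t)\|_{L^2}\ls1$, the claim follows.
\end{proof}

\appendix

\section{Local existence and pointwise bounds}\label{app}

We prove Proposition \ref{prop:loc} by truncating the drift and then showing that the truncation is never active.

\subsection{The truncated equation}

Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,\Lambda+1]$, and let $F_\chi=\chi F$. Keeping the fields \eqref{fields} unchanged, consider
\begin{equation}\label{trunc}
\pa_tf+p\cdot\nabla f=\rho\nabla_p\cdot\{\Theta\nabla_pf+(p-u)F_\chi(f)\}.
\end{equation}
Put $G(\zeta)=F_\chi(\cF+\zeta)-\mu-\eta\zeta$, with the dependence on $p$ suppressed, and $N(g)=\la p\ra\mu^{-1/2}G(\sqrt\mu g)$. Then \eqref{trunc} reads $\pa_tg+p\cdot\nabla g=Lg+\Gamma_\chi(g)$. Here $\Gamma_\chi(g)$ is the sum of $-\sd^*\{\rho(p-u)\la p\ra^{-1}N(g)\}$ and a series satisfying \eqref{multi}.

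We have $G(0)=G'(0)=0$ and $|G'(\zeta_1)-G'(\zeta_2)|\ls\min(1,|\zeta_1-\zeta_2|)$. Since $\min(1,t)^3\le t^2$,
\begin{equation}\label{G}
\|\la p\ra\big(G'(\sqrt\mu g_1)-G'(\sqrt\mu g_2)\big)\|_{L^3_p}\ls|g_1-g_2|^{2/3}.
\end{equation}
Together with $V\subset L^6_p$ and \eqref{multi}, this gives, for small $|g_1|$ and $|g_2|$,
\begin{equation}\label{lip}
|\Gamma_\chi(g_1)-\Gamma_\chi(g_2)|_*\ls(|g_1|+|g_2|)^{2/3}|g_1-g_2|_D+(|g_1|_D+|g_2|_D)|g_1-g_2| .
\end{equation}

We claim that, for small $\sy=\|\varpi g\|$,
\begin{equation}\label{comp}
\|\varpi\Gamma_\chi(g)\|_*\ls\sy^{2/3}\|\varpi g\|_D .
\end{equation}
By \eqref{multi2} and \eqref{coef}, it suffices to bound $\nabla N(g)=\la p\ra G'(\sqrt\mu g)\nabla g$ by the right-hand side in $H^\sigma$, where $\sigma=s_0-1\in(\frac12,\frac35]$. The $L^2$ bound follows from \eqref{G}. Write $\mathrm D_\ell g=g(\cdot+\ell)-g$ for differences in $x$. By \eqref{G} and H\"older's inequality,
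\[
\|\mathrm D_\ell\nabla N(g)\|_{L^2}\ls\sy^{2/3}\|\mathrm D_\ell\nabla g\|_{L^2_D}+\|\mathrm D_\ell g\|^{2/3}_{L^{2/\sigma}_xL^2_p}\|\nabla g\|_{L^{6/(3-2\sigma)}_xV}.
\]
By Sobolev embedding, the last factor is at most $C\|\varpi g\|_D$, and
\[
\|\mathrm D_\ell g\|_{L_x^{2/\sigma}L^2_p}\ls\|\mathrm D_\ell g\|_{\dot H^{3(1-\sigma)/2}}\ls|\ell|^\theta\sy,\qquad\theta=\tfrac12(5\sigma-1)\in(0,1].
\]
Since $\sigma>\frac12$, we have $\frac23\theta>\sigma$. Squaring and integrating against $|\ell|^{-3-2\sigma}\dd\ell$ over $|\ell|\le1$ therefore proves \eqref{comp}.

\subsection{Existence and uniqueness}

By Lions' theorem and Lemma \ref{lem:coer}, the linear equation $\pa_t\hat g+\sT\hat g=L\hat g+\hat S$ is uniquely solvable for each $\xi$, with
\[
\sup_{[0,1]}|\hat g|^2+\int_0^1|\hat g|_D^2\dd t\ls|\hat g_0|^2+\int_0^1|\hat S|_*^2\dd t
\]
uniformly in $\xi$. Let $g^0$ be the solution with $S=0$, and let $\mathcal Y=C([0,1];L^2)\cap L^2(0,1;L^2_D)$. Consider the set of $g\in g^0+\mathcal Y$ with
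\[
\sup_{[0,1]}\|\varpi g\|^2+\int_0^1\|\varpi g\|_D^2\dd t\le C_1\|\varpi g_0\|^2 .
\]
By Fatou's lemma, it is complete for the metric of $\mathcal Y$. By \eqref{lip}, $\|\Gamma_\chi(g^0)\|_*\ls\|g^0\|_{L^4_xL^2_p}^{2/3}\|g^0\|_{L^3_xV}$, which is square integrable in time. Send $g$ to the solution of the linear equation with source $\Gamma_\chi(g)$. For large $C_1$ and small $\delta_0$, this map preserves the set and is a contraction, by \eqref{comp} and \eqref{lip}. Its fixed point solves \eqref{trunc}. It has the regularity stated in Proposition \ref{prop:loc}, by interpolation applied to $g-g^0$. Taking $\delta_0$ small also ensures $m_2/2\le\rho,\rho\Theta\le2m_2$ and $|u|\le1$.

For uniqueness, let $g_1,g_2$ be strong solutions of \eqref{pert} that agree at a time when $\sy$ is small. Both stay small for a while, by continuity. Both solve a truncated equation with a larger cutoff, so their difference lies in $\mathcal Y$ on that interval, as above. Since $f_1$ and $f_2$ are bounded, $\la p\ra\sqrt\mu(g_1+g_2)$ is bounded in $L^4_p$, and
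\[
|\la p\ra\sqrt\mu(g_1^2-g_2^2)|\le C|g_1-g_2|^{1/4}|g_1-g_2|_D^{3/4}.
\]
The other terms obey \eqref{lip}, with a small coefficient in front of $|g_1-g_2|_D$. As $\sup_x|g_i|_D\in L^2_t$, the $L^2$ energy estimate and Gr\"onwall's lemma give $g_1=g_2$.

\subsection{Pointwise bounds and proof of Proposition \ref{prop:loc}}

Write \eqref{trunc} as
\begin{equation}\label{nondiv}
\pa_tf+p\cdot\nabla f=\rho\Theta\Delta_pf+\rho F_\chi'(f)(p-u)\cdot\nabla_pf+3\rho F_\chi(f).
\end{equation}

\emph{Step 1. Constant barriers.} Let $k(t)\ge\sup\cF$ satisfy $k'\ge3\rho F_\chi(k)$ and $f(0)\le k(0)$. Put $f_k=(f-k)_+$, so that $f_k^2\le\mu g^2$. Test \eqref{nondiv} with $f_k\varphi(x/n)$, where $\varphi\ge0$ is a smooth cutoff equal to $1$ on the unit ball. This is legitimate because $\pa_tf\in L^2_tL^2_{x,\rm loc}H^{-1}_p$.

We have $f_kF_\chi'(f)\nabla_pf=\nabla_p\Upsilon(f)$ with $|\Upsilon(f)|\ls f_k^2$, so the drift term equals $-3\iint\varphi(x/n)\rho\Upsilon(f)$. Also $(3\rho F_\chi(f)-k')f_k\le Cf_k^2$. The transport term is at most $Cn^{-1}\int_{n\le|x|\le Cn}|g|^2\dd x$. Hence
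\[
\ddt\iint\varphi(x/n)f_k^2\le C\iint\varphi(x/n)f_k^2+C\|g\|^2_{L^3(|x|\ge n;L^2_p)} .
\]
Since $g\in C_t\dot H^{1/2}$, the last term tends to zero as $n\to\infty$, and so $f\le k$. The same argument with $\min(f,0)$ in place of $f_k$ gives $f\ge0$.

For fermions, $k=1/\hbar$ gives the Pauli bound. In both cases we may take $k=\Lambda+t/\tau$, with $1/\tau=1+6m_2\sup|F_\chi|$. This gives $f\le\Lambda+1$ on $[0,\tau]$.

\emph{Step 2. Later times.} We use the local upper bound of Golse, Imbert, Mouhot and Vasseur \cite[Section 3]{GIMV}. Let $\mathcal C_\ell=(-\ell^2,0]\times B_{\ell^3}\times B_\ell$, and let $\tilde f\ge0$ be a weak subsolution in $\mathcal C_1$ of
\[
\pa_t\tilde f+p\cdot\nabla\tilde f=\nabla_p\cdot(\mathsf a\nabla_p\tilde f)+\mathsf b\cdot\nabla_p\tilde f+\mathsf s,
\]
with measurable coefficients satisfying $C_2^{-1}\le\mathsf a\le C_2$ and $|\mathsf b|+|\mathsf s|\le C_2$. Their result states that $\tilde f\le1/2$ in $\mathcal C_{1/2}$, provided $\|\tilde f\|_{L^2(\mathcal C_1)}$ is below a threshold depending only on $C_2$.

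Fix $(t_0,x_0,p_0)$ with $\tau\le t_0\le1$. Let $\ell=\sqrt\tau/\la p_0\ra$ and
\[
\tilde f(t,x,p)=(f-\sup\cF)_+(t_0+\ell^2t,\ x_0+\ell^3x+\ell^2tp_0,\ p_0+\ell p).
\]
By \eqref{nondiv}, this is such a subsolution. The constant $C_2$ is independent of the base point, because the rescaling multiplies the drift by $\ell$. Moreover,
\[
\|\tilde f\|_{L^2(\mathcal C_1)}\ls\ell^{-3/2}\sup_{|p-p_0|\le1}\sqrt{\mu(p)}\;\sup_{t,x}|g|\ls\delta_0 ,
\]
uniformly in $p_0$ by the Gaussian decay of $\mu$. For small $\delta_0$ we conclude that $f\le\sup\cF+\frac12\le\Lambda$ on $(\tau,1]$.

Thus $0\le f\le\Lambda+1$ on $[0,1]$, so $F_\chi(f)=F(f)$ and $g$ solves \eqref{pert}. This completes the proof of Proposition \ref{prop:loc}.\qed

\end{document}
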